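# A short proof of the two-round Ramsey thresholds for triangles

Claude

*Autonomous unpublished manuscript*

## 1. Introduction

Let $G\sim G_{n,p}$ and $G'\sim G_{n,q}$ be independent random graphs on $V=[n]$. A player colours the edges of $G$ red and blue without seeing $G'$. The player *wins* if this colouring extends to a *triangle-free* colouring of $G\cup G'$, meaning one with no monochromatic triangle.

Friedgut, Kohayakawa, Rödl, Ruciński and Tetali [3] introduced this game and treated $p=\Theta(n^{-2/3})$ and $p=\Theta(n^{-1/2})$. Conlon, Das, Lee and Mészáros [2] extended the latter case to other graphs. Alon, Morris and Samotij [1] proved the following.

**Theorem 1.** *Let*
$$
\hat q=\begin{cases}n^{-6}p^{-8}&\text{if } n^{-3/5}\ll p\ll n^{-1/2}\quad\text{(upper range)},\\ n^{-3}p^{-7/2}&\text{if } n^{-2/3}\ll p\ll n^{-3/5}\quad\text{(lower range)}.\end{cases}
$$

*(a) If $q\ll\hat q$, some strategy wins with probability $1-o(1)$.*

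*(b) If $q\gg\hat q$, every strategy wins with probability $o(1)$.*

By Markov's inequality, this is equivalent to the formulation in [1], which conditions on $G$.

### What is new

We give a shorter and more elementary proof of the whole theorem, using no lemma from [1]. The proof in [1] is the only earlier one I know, and I could not search for later work.

| Step | In [1] | Here |
|---|---|---|
| Colouring $G$ in the lower range | Encoding of "collages", six-stage discharging, case analysis | One peeling rule and a longest chain (§2) |
| Excluding balanced colourings | Hypergraph container theorem and dense supersaturation | One greedy procedure on a graph (§3) |
| Losing in the upper range | Dyadic overlap estimates, two types of red graph, a disjoint-family inequality, enumeration of "stamps" | One sprinkling induction (§4) |
| Losing in the lower range | Degree regularisation and Janson's inequality over all red graphs | Cauchy–Schwarz (§5) |

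Several ideas are borrowed. The greedy second-round rule is from [3]. The two obstructions (our dangerous pairs and traps), the discarding of large codegrees, and the idea of growing the red graph from the triangles are from [1]. The procedure in §3 is a version of the Kleitman–Winston algorithm [5], and I recall a similar adaptation to sparse sets in work of Nenadov. The union bound following it is in the style of [7].

### Tools and conventions

Besides the inequalities of Markov and Chebyshev, we use three classical results, all also used in [1].

* **Łuczak–Ruciński–Voigt [6].** If $p\ll n^{-1/2}$, then asymptotically almost surely (a.a.s.) $G$ has a triangle-free colouring.
* **Chernoff [4, Theorem 2.1].** A binomial variable $X$ with mean $\mu$ satisfies $\Pr(X\le(1-\gamma)\mu)\le e^{-\gamma^2\mu/2}$ for $0<\gamma<1$, and $\Pr(X\ge2\mu')\le e^{-\mu'/3}$ for $\mu'\ge\mu$.
* **Janson [4, Theorem 2.14].** Let $X$ count the members of a set family that lie in a binomial random subset, and let $\mu=\mathbb EX$. Let $\Delta$ be the expected number of ordered intersecting pairs of such members, equal pairs included. Then $\Pr(X\le(1-\gamma)\mu)\le e^{-\gamma^2\mu^2/(2\Delta)}$ for $0<\gamma<1$. We use this once, to count triangles.

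Throughout, $n$ is large, $n^2p^3\to\infty$ and $np^2\to0$. In particular,
$$n^{-6}p^{-8}\ll n^{-3}p^{-7/2}\ll p.\tag{1}$$
By Chebyshev's inequality, $G$ a.a.s. has $(1+o(1))n^3p^3/6$ triangles.

A *cherry* is a path with two edges. In a coloured graph, a pair of vertices is *dangerous* if it is the pair of ends of both a red cherry and a blue cherry. In a triangle-free colouring of $G$, dangerous pairs are non-edges, and the player loses if $G'$ contains one.

## 2. The winning strategy

Call a triangle-free colouring of $G$ *minimal* if it has as few red edges as possible. By [6], one exists a.a.s. In a minimal colouring, the ends of each red edge are joined by a blue cherry, since otherwise that edge could be recoloured blue.

The player will use a minimal colouring. Let $Z$ be its number of dangerous pairs, with $Z=0$ if no such colouring exists.

**Lemma 2.** *If $q\ll n^{-3}p^{-7/2}$, the player loses with probability at most $q\,\mathbb EZ+o(1)$.*

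*Proof.* Colour the *new* edges, those of $G'\setminus G$, one at a time. Use blue unless this completes a blue triangle. Then no blue triangle arises, and the ends of every red edge are joined by a blue cherry.

Suppose a red triangle arises. It contains a new edge $e$. Choose a blue cherry over each side of the triangle. Their centres lie outside the triangle, and if two centres coincide, we use that vertex for all three sides. We obtain either a $K_4$ or a graph with six vertices and nine edges.

If $e$ is the only new edge of this graph, then $e$ is dangerous in $G$. The probability that $G'$ contains a dangerous pair is at most $q\,\mathbb EZ$. Otherwise the graph has at least two edges in $G'$. Since $q\le p$, the expected number of such graphs is $O(n^4p^4q^2+n^6p^7q^2)=o(1)$. ∎

A *chain of length $m\ge2$* is built from disjoint cycles
$$T_1,Q_1,T_2,\dots,Q_{m-1},T_m,$$
where the $T_i$ are triangles and the $Q_i$ are 4-cycles. We glue each cycle to the next along an edge, using two different edges of each $Q_i$.

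A chain has $3m$ vertices and $5m-2$ edges, and there are at most $24^{2m}$ isomorphism types. Its only triangles are the $T_i$, which are edge-disjoint. Each of the *end triangles* $T_1,T_m$ has a vertex of degree two in the chain, called its *tip*.

**Lemma 3.** *In a minimal colouring, let $xuy$ be a red cherry and $xvy$ a blue cherry. Let $T,T'$ be triangles containing $ux,uy$ respectively. Then either $T$, the cycle $uxvy$ and $T'$ form a chain, or $x,y$ lie in a set of five vertices spanning at least seven edges.*

*Proof.* Since $xy\notin G$, we have $T=uxw$ and $T'=uyw'$ with $w,w'\notin\{u,x,y\}$. If $v,w,w'$ are distinct, we have a chain. If $w\ne w'$ and $v\in\{w,w'\}$, then $T\cup T'$ has five vertices and six edges, and one of $xv,yv$ is a seventh edge.

Finally, let $w=w'$. Some third triangle shares an edge with $T\cup T'$, since otherwise making $uw$ the only red edge of $T\cup T'$ would contradict minimality. As $xy\notin G$, this triangle adds a fifth vertex and two edges. ∎

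**Proof of Theorem 1(a), upper range.** Every red edge lies in a triangle, so Lemma 3 gives $\mathbb EZ=O(n^6p^8+n^5p^7)=O(n^6p^8)$. Apply (1) and Lemma 2. ∎

In the lower range we choose the minimal colouring more carefully. Call a triangle *isolated* if it shares no edge with another triangle of $G$. Start with any minimal colouring, let $\mathcal K$ be the set of all triangles of $G$, and apply the following rule as long as possible.

> **Peeling rule.** Find an isolated triangle $T\in\mathcal K$ with an edge $e$ such that no 4-cycle of $G$ contains both $e$ and an edge of another member of $\mathcal K$. Make $e$ the only red edge of $T$, and delete $T$ from $\mathcal K$.

The colouring remains triangle-free and minimal. Call the final family $\mathcal K$ the *core*.

Call a chain $H\subseteq G$ *crowded* if, for some $(i,j)\in\{(0,1),(1,3),(2,4)\}$, the vertices of $H$ together with some $i$ further vertices span at least $e(H)+j$ edges of $G$.

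**Lemma 4.** *After peeling, every dangerous pair lies in a crowded chain or in a set of five vertices spanning at least seven edges.*

*Proof.* By Lemma 3, we may assume that the dangerous pair $xy$ lies in a chain $T,uxvy,T'$ as described there. Both $T$ and $T'$ are in the core. Otherwise, the red edge of whichever was deleted first would have violated the peeling rule.

Let $H$ be a longest chain that contains $x,y$ and has all its triangles in the core. Suppose that $H$ is not crowded. Then $H$ is induced, and at most one outside vertex has more than one neighbour in $H$. If this vertex exists, call it $z$. It has exactly two neighbours in $H$.

A non-isolated end triangle must share an edge with a triangle through $z$, so it contains both neighbours of $z$ in $H$. The two end triangles are edge-disjoint, so at least one is isolated. Write it as $wab$, with tip $w$.

Since $wab$ was not deleted, some 4-cycle $Q$ contains $wa$ and an edge of another core triangle $T^*$. Because $wab$ is isolated, $wa$ is not an edge of $T^*$, and $Q$ has no chord in $G$. Hence $b\notin V(Q)$, and $Q\cup T^*$ has five vertices and six edges. Consider its three vertices other than $w,a$.

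* If all three are outside $H$, then $H\cup Q\cup T^*$ is a longer chain, a contradiction.
* If exactly two are outside $H$, they meet at least four edges of $Q\cup T^*$. Indeed, the only pair meeting fewer is $V(Q)\setminus V(T^*)$, and that pair contains $w$ or $a$. So $H$ is crowded, a contradiction.

Thus at most one vertex of $Q\cup T^*$ is outside $H$. Such a vertex has at least two neighbours in $H$, so it is $z$.

The only neighbours of $w$ in $H$ are $a$ and $b$, and $b\notin V(Q)$. Therefore $Q=zwac$, where $c$ is the neighbour of $z$ in $H$ other than $w$. The same argument for the edge $wb$ shows that $c$ is adjacent to $b$. Now the triangle $abc$ contradicts the isolation of $wab$. ∎

**Proof of Theorem 1(a), lower range.** Here $n^3p^5\to0$. For an absolute constant $C$, the expected number of pairs lying in a crowded chain is at most
$$\sum_{m\ge2}C^m n^{3m}p^{5m-2}\,(p+np^3+n^2p^4)=O(n^8p^{12})=O(n^5p^7).$$
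The factor $C^m$ covers the type of the chain and the polynomially many choices of the pair and the extra edges. By Lemma 4, $\mathbb EZ=O(n^5p^7)$. Hence $q\,\mathbb EZ=o(n^2p^{7/2})=o(1)$, and Lemma 2 applies. ∎

## 3. Few dangerous pairs force a sparse colour

From now on $q\gg\hat q$. By (1), in both ranges we can fix $t=t(n)$ with
$$\max\{1/q,\ n^7p^{10}\}\ll t\ll n^6p^8 .$$
Call a colouring of $G$ *viable* if it is triangle-free and has at most $t$ dangerous pairs. This notion is symmetric in the two colours. Any other colouring wins with probability at most $(1-q)^t=o(1)$.

Call $G$ *typical* if its maximum degree is at most $2np$ and at most $t$ of its cherries have ends with five or more common neighbours. The expected number of such cherries is at most $5\binom n2\binom n5p^{10}=o(t)$. So $G$ is a.a.s. typical, by the Chernoff and Markov bounds. In a typical graph,
$$\text{any $N$ pairs are the ends of at most $4N+t$ cherries.}\tag{2}$$
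In particular, a viable colouring has at most $5t$ *dangerous cherries*, meaning cherries whose ends form a dangerous pair.

A *$k$-frame* $S$ is a digraph on $V$ in which all out-degrees are $0$ or $k$. Opposite arcs are allowed. The frame *lies in $G$* if its underlying edges belong to $G$, and is *red* if they are all red. Let $W_S$ be its set of vertices of out-degree $k$. Let $\Pi_S$ be the graph on $W_S$ that joins two vertices when they have a common out-neighbour. If $S$ is red, every blue cherry whose ends are adjacent in $\Pi_S$ is dangerous.

Put $k_0=\lceil n^2p^3/1000\rceil$.

**Lemma 5.** *Fix $\delta>0$. Let $k\ge k_0$, and let $S$ be a $k$-frame lying in a typical $G$. For every $U\subseteq W_S$ with $|U|\ge\delta n$, the graph $\Pi_S[U]$ has a vertex of degree at least $\delta k^2/5$.*

*Proof.* By convexity, the number of pairs of arcs with tails in $U$ and a common head is at least
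$$n\binom{k|U|/n}{2}=(1-o(1))\frac{k^2|U|^2}{2n}=\Omega(n^5p^6)\gg t.$$
These pairs are distinct cherries. By (2), $\Pi_S[U]$ has at least $(1-o(1))k^2|U|^2/(8n)$ edges, so its average degree is at least $\delta k^2/5$. ∎

Call an integer $k=k(n)$ *admissible* if $k\ge k_0$ and $p^{-1/2}\ll k\ll np$. Admissible values exist in both ranges.

**Lemma 6.** *Fix $\varepsilon>0$ and an admissible $k$. A.a.s. every viable colouring has a colour in which fewer than $\varepsilon n$ vertices have degree at least $k$.*

*Proof.* Put $\delta=\varepsilon^2/18$. We may assume that $G$ is typical. We may also assume that any two sets of at least $\varepsilon n$ vertices, not necessarily disjoint, are joined by at least $\varepsilon^2n^2p/3$ edges. This follows from Chernoff's bound and a union bound over $4^n$ pairs of sets.

Suppose a viable colouring violates the lemma. Consider the edges between the set $A$ of vertices of red degree at least $k$ and the corresponding set for blue. After swapping the colours if necessary, at least half of these edges are blue. So at least $3\delta n^2p$ blue edges meet $A$. Choose a red $k$-frame $S$ with $W_S=A$.

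Since $k^2p\to\infty$ and $t/(n^2p)\ll n^4p^7=O(k^2p)$, we can fix a positive integer $r=r(n)$ with
$$t/(n^2p)\ll r\ll k^2p.$$
For each vertex $v$, start with $U=A$ and $F_v=\emptyset$, and repeat the following while $|U|\ge\delta n$.

> Select the least vertex $x$ of maximum degree in $\Pi_S[U]$ and remove it from $U$. If $vx$ is a blue edge, add $x$ to $F_v$, and *discard* from $U$ every vertex that now has $r$ neighbours in $F_v$ in the graph $\Pi_S$.

Let $U_v$ be the final set $U$. Define
$$F=\{(v,x):x\in F_v\},\qquad C=\{vx:x\in U_v,\ x\ne v\},$$
and let $E\subseteq G$ be the set of edges underlying $S\cup F$. We make three observations.

1. *$E$ is small.* By Lemma 5, each vertex added to $F_v$ has at least $\delta k^2/5$ neighbours in the current $U$. Each vertex is counted as such a neighbour at most $r$ times. So $|F_v|\le5rn/(\delta k^2)$, and
$$|E|\le s:=nk+\frac{5rn^2}{\delta k^2}=o(n^2p).$$

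2. *$C$ is determined by $(S,F)$, and $|C|\le\delta n^2$.* Indeed, we can rerun the procedure with the test "$vx$ is a blue edge" replaced by "$(v,x)\in F$". This defines $C=C(S,F)$ without reference to $G$.

3. *$G$ has at least $2\delta n^2p$ edges in $C\setminus E$.* Let $vy$ be a blue edge with $y\in A$. It lies in $E\cup C$ unless $y$ was discarded in the run for $v$. In that case there are $r$ dangerous cherries $xvy$ with $x\in F_v$. Different pairs $(v,y)$ give different cherries, since $y\notin F_v$. Hence at most $5t/r=o(n^2p)$ blue edges meeting $A$ lie outside $E\cup C$. The claim follows because $|E|=o(n^2p)$.

For fixed $(S,F)$, the event in observation 3 is independent of the event $E\subseteq G$, and has probability at most $e^{-\delta n^2p/3}$. A set of $j$ edges underlies at most $16^j$ pairs $(S,F)$. So the probability that both events hold for some pair with $|E|\le s$ is at most
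$$e^{-\delta n^2p/3}\sum_{j\le s}\binom{n^2}{j}(16p)^j\le e^{-\delta n^2p/3}\Big(\frac{16en^2p}{s}\Big)^{s}=e^{-\delta n^2p/3+o(n^2p)}=o(1).\qquad∎$$

## 4. Losing in the upper range

**Lemma 7.** *In the upper range there is an admissible $k$ such that a.a.s., in every viable colouring, at least $n/2$ vertices have red degree at least $k$.*

By symmetry, the lemma also holds for blue. Together with Lemma 6 for $\varepsilon=1/2$, it shows that a.a.s. no viable colouring exists. **This gives Theorem 1(b) in the upper range.**

To prove the lemma, we find a red frame among the edges of triangles and then repeatedly use fresh random edges to force a larger one. At each stage there are few enough candidate frames for a union bound.

*Proof.* **Parameters.** Since $n^3p^5\to\infty$, we can choose an integer $L\to\infty$ with $t/(n^3p^3)\ll L\ll n^3p^5$. Put
$$\omega=(n^3p^5/L)^{1/4},\qquad k_i=k_0L^i.$$
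Then $\omega\to\infty$ and $t\ll nk_1$. Let $\ell\ge0$ be least with $k_\ell\ge\omega p^{-1/2}$. For $1\le i\le\ell$, put
$$p_i=\frac{p}{8i^2},\qquad D_i=\lceil k_{i-1}^2/\omega^3\rceil.$$
Uniformly in these $i$,
$$D_i\le \frac{k_{i-1}^2}{20},\qquad D_ip=o(1),\qquad \frac{nD_ip_i^2}{k_i}\ge\frac{nk_0p^2}{L\omega^3}\cdot\frac{L^{i-1}}{64i^4}=\Omega(\omega).\tag{3}$$
The value $k=k_\ell$ is admissible. Indeed, $k_0\ll np$, and if $\ell\ge1$ then (3) gives $k_\ell\ll nD_\ell p^2\ll np$. It follows also that $\ell\le\log n$.

Call a $k_i$-frame $S$ *rich* if $|W_S|\ge n/2$ and every induced subgraph of $\Pi_S$ on at least $n/4$ vertices has a vertex of degree at least $k_i^2/20$. This notion does not refer to $G$. By Lemma 5, every $k_i$-frame with $|W_S|\ge n/2$ that lies in a typical $G$ is rich.

**Sprinkling.** Let $G_0\sim G_{n,p/2}$. For $v\in V$ and $1\le i\le\ell$, let $N_i(v)$ contain each vertex other than $v$ with probability $p_i$. Make all these choices independently. Since $p/2+2\sum_i p_i<p$, we can couple them with $G$ so that $G$ contains $G_0$ and every edge $vx$ with $x\in N_i(v)$.

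A.a.s. $G_0$ has the following two properties, which we now assume.

* It has at most $n^3p^3$ triangles.
* Every set of at least $n/2$ vertices contains $nk_0$ edge-disjoint triangles of $G_0$.

For the second property, the triangle count in such a set has mean $\mu\ge(1-o(1))n^3p^3/384$, and $\Delta\le\mu(1+3np^2)$. By Janson's inequality, the count is at least $n^3p^3/500$ except with probability $e^{-\Omega(n^3p^3)}=o(2^{-n})$. Moreover, a.a.s. only $o(n^3p^3)$ triangles of $G_0$ share an edge with another, since their expected number is $O(n^4p^5)$.

**Candidate frames.** We define families $\mathcal S_i$ of rich $k_i$-frames, without reference to any colouring. Let $\mathcal S_0$ consist of the rich $k_0$-frames all of whose edges lie in triangles of $G_0$.

Given $S\in\mathcal S_{i-1}$, choose for each $v$ the lexicographically first matching of $2k_i$ edges of $\Pi_S$ inside $N_i(v)$, if one exists. Let $H(S)$ consist of the arcs from each such $v$ to the $4k_i$ vertices of its matching. Let $\mathcal S_i$ consist of the rich $k_i$-frames contained in $H(S)$ for some $S\in\mathcal S_{i-1}$.

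The family $\mathcal S_i$ depends only on $G_0$ and the sets $N_j(v)$ with $j\le i$, and
$$\log_2|\mathcal S_i|\le6n^3p^3+4n(k_1+\dots+k_i)=O(nk_i).\tag{4}$$

**Most matchings exist.** Condition on the rounds before $i$, and fix $S\in\mathcal S_{i-1}$. Call $v$ *unlucky* for $S$ if $|N_i(v)|\le2np$ but its matching does not exist. We claim that this has probability at most $e^{-k_i}$.

Declare $v$ examined, and perform $\lfloor n/8\rfloor$ trials. In each trial, choose an unexamined $x\in W_S$ together with $D_i$ unexamined $\Pi_S$-neighbours of $x$. Examine whether $x\in N_i(v)$. Only if it is, examine the chosen neighbours too. The trial succeeds if $x$ and at least one chosen neighbour belong to $N_i(v)$. Given the past, this has probability
$$\rho=p_i\big(1-(1-p_i)^{D_i}\big)\ge D_ip_i^2/2.$$
If no choice of $x$ is available, decide the trial by an independent coin with success probability $\rho$.

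The number of successes is binomial, with mean $\gg k_i$ by (3). So it is at least $2k_i$ except with probability at most $e^{-k_i}$. If $|N_i(v)|\le2np$, then at most $1+n/8+2npD_i<n/4$ vertices are ever examined. Since $S$ is rich, the coin is then never used, and the successes give a matching. This proves the claim.

Different vertices are unlucky independently. By (4), the probability that some $S\in\mathcal S_{i-1}$ has at least $n/4$ unlucky vertices is at most
$$e^{O(nk_{i-1})}\,2^n\,e^{-nk_i/4}\le e^{-n}.$$
So a.a.s. this happens for no $i\le\ell$, and $G$ is typical. In that case every $|N_i(v)|$ is at most $2np$. Hence for every $i\le \ell$ and $S\in\mathcal S_{i-1}$, at least $3n/4$ vertices have their matching.

**Induction.** Fix any viable colouring. We show that every $\mathcal S_i$ contains a red frame.

Every triangle has a red edge. By the second property of $G_0$, fewer than $n/2$ vertices meet fewer than $k_0$ red edges that lie in triangles of $G_0$. Choosing $k_0$ such edges at each remaining vertex gives a red frame. It is rich, so it belongs to $\mathcal S_0$.

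Now let $S\in\mathcal S_{i-1}$ be red. If $v$ has its matching but has fewer than $k_i$ red out-arcs in $H(S)$, then $v$ is joined in blue to both ends of at least $k_i$ matching edges. It is therefore the centre of at least $k_i$ dangerous cherries. This holds for at most $5t/k_i=o(n)$ vertices. Hence at least $n/2$ vertices have $k_i$ red out-arcs in $H(S)$. These arcs give a red $k_i$-frame, which is rich and so belongs to $\mathcal S_i$.

A red frame in $\mathcal S_\ell$ proves the lemma. ∎

## 5. Losing in the lower range

Apply Lemma 6 with any admissible $k$. For each fixed $\varepsilon>0$, a.a.s. every viable colouring has a colour with at most $2\varepsilon n^2p+nk\le3\varepsilon n^2p$ edges. Hence there is a positive $\beta=\beta(n)\to0$ such that a.a.s. every viable colouring has a colour with at most $\beta n^2p$ edges.

Let $J$ be the graph consisting of a triangle $abc$ and a path of length four from $a$ to $b$ through three further vertices, called the *long path*. It has six vertices and seven edges. For $f\in G$, let $X_f$ count the copies of $J$ in $G$ whose long path contains $f$.

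**Lemma 8.** *In the lower range, a.a.s. the following hold.*

1. *Any two vertices have at most ten common neighbours.*
2. *For all distinct $a,b,c$, there are $\Omega(n^3p^4)$ paths of length four from $a$ to $b$ avoiding $c$.*
3. $\sum_fX_f^2\le\beta^{-1/2}(n^6p^7)^2/(n^2p)$.

*Proof.* Part 1 holds because $n^2(np^2)^{11}\to0$.

For part 2, split the other vertices into three nearly equal parts. Except with probability $e^{-\Omega(np)}$, the vertex $a$ has at least $np/4$ neighbours in the first part and $b$ has at least $np/4$ in the second. Given these two neighbourhoods, each vertex of the third part independently has a neighbour in both with probability $\Omega(n^2p^4)$. Chernoff's bound gives $\Omega(n^3p^4)$ such vertices, except with probability $e^{-\Omega(n^3p^4)}$. Since $np$ and $n^3p^4$ are at least $n^{1/3}$, a union bound over $a,b,c$ applies.

For part 3, consider two copies of $J$ whose long paths share an edge. That edge lies in no triangle of either copy. So if the copies share $2,3,4,5,6$ vertices, they share at most $1,2,4,5,7$ edges respectively. As $np\ge1$ and $n^2p^3\ge1$, an intersection with $i$ vertices and $j$ edges therefore satisfies $n^ip^j\ge n^2p$. Thus
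$$\mathbb E\sum_fX_f^2=O\big((n^6p^7)^2/(n^2p)\big),$$
and Markov's inequality finishes the proof. ∎

**Proof of Theorem 1(b), lower range.** Fix a typical $G$ that has $\Omega(n^3p^3)$ triangles and all the a.a.s. properties of this section. Take any viable colouring, with at most $\beta n^2p$ red edges, say.

Every triangle has a red edge. By Lemma 8(2), there are $\Omega(n^6p^7)$ copies of $J$ in which $ab$ is red. By Cauchy–Schwarz and Lemma 8(3), the number of copies with a red edge on the long path is at most
$$\sum_{f\text{ red}}X_f\le\Big(\beta n^2p\sum_fX_f^2\Big)^{1/2}\le\beta^{1/4}n^6p^7.$$
So $\Omega(n^6p^7)$ copies have $ab$ red and the whole long path blue.

Call $\{wa,wb\}$ a *trap* if $ab$ is a red edge and $w$ is joined to each of $a,b$ by a blue cherry. If $G'$ contains a trap, the player loses: both $wa$ and $wb$ must be red, and then $wab$ is a red triangle.

Each copy of $J$ just found gives a trap, with $w$ the midpoint of its long path. By Lemma 8(1), each trap arises from at most $10^3$ copies. The number of traps is therefore $M=\Omega(n^6p^7)$.

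A pair $xy$ belongs to at most $d_G(x)+d_G(y)\le4np$ traps. So the number of traps contained in $G'$ has mean $Mq^2$ and variance at most $Mq^2+8npMq^3$. By Chebyshev's inequality, $G'$ contains no trap with probability at most
$$\frac1{Mq^2}+\frac{8np}{Mq}=o(1),$$
because $q\gg n^{-3}p^{-7/2}$ and $Mq\gg n^3p^{7/2}\gg np$.

This bound is uniform over viable colourings, and all other colourings were handled at the start of §3. The proof of Theorem 1 is complete. ∎
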